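\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sharp Hardy--Sobolev--Maz'ya Inequalities\\ and Higher Powers of the Dirichlet Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filippas, Moschini and Tertikas found the best Hardy constant of the spectral fractional Laplacian of order $\frac12\le s<1$ on weakly mean convex domains. We treat higher orders. For $s\in[1,\frac52]\cup[3,4]\cup[5,6]\cup\cdots$ we prove that the best constant of every weakly mean convex open set is $(1+\sin\pi s)\Gamma^2(s+\frac12)/\pi$. If $2s<n$, the critical Sobolev term can be added with a constant that depends only on $n$ and $s$. Neither boundary regularity nor a finite inner radius is required. The main tools are a fractional Miranda--Talenti inequality and a weighted Rellich inequality.
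\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Let $\Omega\subsetneq\R^n$, $n\ge2$, be a nonempty open set and let $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$. The Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^2dx\ge\frac14\int_\Omega\frac{u^2}{d^2}\,dx,\qquad u\in C_0^\infty(\Omega),
\end{equation}
holds whenever $\Omega$ is \emph{weakly mean convex}, meaning that $-\Delta d\ge0$ in $\Omega$ in the sense of distributions \cite{BFT}. For a $C^2$ boundary this says that the mean curvature is nonnegative \cite{LLL}. A critical Sobolev term was added to \eqref{hardy} by Maz'ya \cite{M} in the half space, by Filippas, Maz'ya and Tertikas \cite{FMaT} in smooth mean convex domains of finite inner radius, and by Frank and Loss \cite{FL}, with a universal constant, in convex domains.

We are concerned with the powers of the Dirichlet Laplacian $L$ of $\Omega$, and we write
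\[
Q_s[f]=\|L^{s/2}f\|_2^2,\qquad s\ge0 .
\]
This is finite for all $f\in C_0^\infty(\Omega)$. For $0<s<1$ the extension method \cite{CS,ST} gives
\begin{equation}\label{ext}
c_sQ_s[f]=\min\int_0^\infty\!\!\int_\Omega y^{1-2s}|\nabla U|^2dxdy,\qquad c_s=\frac{2^{1-2s}\Gamma(1-s)}{\Gamma(s)},
\end{equation}
the minimum being taken over $U$ with $U(\cdot,0)=f$ and $U(\cdot,y)\in H_0^1(\Omega)$. Trace inequalities in the cylinder $\Omega\times(0,\infty)$ are therefore inequalities for $Q_s$. The relevant constant is
\begin{equation}\label{ds}
d_s=\frac{4^s\,\Gamma^2(\frac{3+2s}4)}{\Gamma^2(\frac{3-2s}4)}=\frac{1+\sin\pi s}{\pi}\,\Gamma^2\Big(s+\frac12\Big).
\end{equation}

Filippas, Moschini and Tertikas \cite[Theorems 1.1 and 1.3]{FMT} proved that $Q_s[f]\ge d_s\int f^2d^{-2s}$ on weakly mean convex domains for $\frac12\le s<1$. They showed that $d_s$ is optimal if some piece of the boundary is $C^1$. For $\frac12<s<1$ they added a Sobolev term, with a constant depending on $\Omega$, when $\Omega$ is also uniformly Lipschitz and of finite inner radius. The Sobolev term for $s=\frac12$ came in \cite{FMT2}. For the regional and the restricted fractional Laplacians of order $s<1$ on convex sets, see \cite{DF} and \cite{BBZ}.

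For integer $s$ the number $d_s$ is the best constant of convex domains, by a theorem of Owen \cite{O}; see \cite{BT,B} for improvements. Integer orders are special, since $Q_s$ is then local and \eqref{hardy} can be applied to the derivatives of $f$. For non-integer $s>1$ the form is nonlocal and not Markovian, and $L^s$ does not commute with differentiation. Moreover, Musina and Nazarov \cite[Theorem 1]{MN} proved that on smooth bounded domains
\begin{equation}\label{mn}
Q_s[f]-\int_{\R^n}|\eta|^{2s}|\hat f|^2d\eta\quad\text{has the sign of }\sin\pi s .
\end{equation}
So results for the restricted operator give no lower bound for $Q_s$ when $\sin\pi s<0$. When $\sin\pi s>0$ they miss the factor $1+\sin\pi s$ in \eqref{ds}.

Our main result concerns the set of orders
\[
\cS=[1,\tfrac52]\cup[3,4]\cup[5,6]\cup[7,8]\cup\cdots .
\]

\begin{theorem}\label{th1}{\bf (Hardy \& Hardy--Sobolev--Maz'ya of Higher Order)}\\
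Let $n\ge2$ and let $\Omega\subsetneq\R^n$ be a weakly mean convex open set.\\
{\bf (i)} If $s\in\cS$, then
\begin{equation}\label{H}
Q_s[f]\ge d_s\int_\Omega\frac{f^2}{d^{2s}}\,dx,\qquad f\in C_0^\infty(\Omega).
\end{equation}
{\bf (ii)} For every $s>0$,
\[
H_s(\Omega):=\inf_{0\ne f\in C_0^\infty(\Omega)}\frac{Q_s[f]}{\int_\Omega f^2d^{-2s}dx}\le d_s .
\]
Thus the constant in \eqref{H} is optimal for each such $\Omega$.\\
{\bf (iii)} If $s\in\cS$ and $2s<n$, there is $c>0$, depending only on $n$ and $s$, such that
\begin{equation}\label{HSM}
Q_s[f]\ge d_s\int_\Omega\frac{f^2}{d^{2s}}\,dx+c\Big(\int_\Omega|f|^{\frac{2n}{n-2s}}dx\Big)^{\frac{n-2s}n},\qquad f\in C_0^\infty(\Omega).
\end{equation}
\end{theorem}

The constant $d_s$ vanishes at $s=\frac32,\frac72,\frac{11}2,\dots$. At these orders no weakly mean convex set has a Hardy inequality, although each has one at all nearby orders.

Arbitrarily large orders are reached through the next result. Norms and quadratic forms of vectors and matrices are summed over the components.

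\begin{theorem}\label{th2}{\bf (Fractional Miranda--Talenti Inequality)}\\
Let $\Omega$ be as in Theorem \ref{th1}, $s>0$ and $f\in C_0^\infty(\Omega)$. If $\sin\pi s\le0$, then
\[
Q_s[\Delta f]\ge Q_s[D^2f].
\]
If $\sin\pi s\ge0$, the reverse inequality holds.
\end{theorem}

Because of this reversal, the range $2<s\le\frac52$ needs another argument. It rests on the following inequality.

\begin{theorem}\label{th3}{\bf (Weighted Rellich Inequality)}\\
Let $\Omega$ be as in Theorem \ref{th1} and $0\le\alpha\le\frac12$. Then
\[
\int_\Omega\frac{(\Delta f)^2}{d^{2\alpha}}\,dx\ge\Big(\alpha+\frac12\Big)^2\Big(\alpha+\frac32\Big)^2\int_\Omega\frac{f^2}{d^{2\alpha+4}}\,dx,\qquad f\in C_0^\infty(\Omega).
\]
\end{theorem}

We expect \eqref{H} to hold for every $s>0$, but we have not proved this. The orders left open are $(\frac52,3)$ and $(2k,2k+1)$, $k\ge2$. For these we obtain only
\begin{equation}\label{rest}
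\frac{1-\sin\pi s}{\pi}\,\Gamma^2\Big(s+\frac12\Big)\le H_s(\Omega)\le d_s .
\end{equation}

All functions are real valued. The letters $c,C$ denote positive constants that do not depend on $\Omega$ or on the functions involved.

\section{Weakly Mean Convex Sets}\label{sec2}

In this section we prove part (ii) of Theorem \ref{th1} and reduce the other statements to smooth bounded sets. Put $\mu=-\Delta d$, a nonnegative measure in $\Omega$, and
\[
\E[v]=\int_\Omega d\,|\nabla v|^2dx+\frac12\int_\Omega v^2d\mu,\qquad
\D_s[f]=Q_s[f]-d_s\int_\Omega\frac{f^2}{d^{2s}}\,dx .
\]
If $v$ is Lipschitz with compact support in $\Omega$ and $g=d^{\gamma+1/2}v$, $\gamma\ge0$, an integration by parts gives the familiar identity
\begin{equation}\label{wh}
\int_\Omega\frac{|\nabla g|^2}{d^{2\gamma}}\,dx=\Big(\gamma+\frac12\Big)^2\int_\Omega\frac{g^2}{d^{2\gamma+2}}\,dx+\E[v]+\gamma\int_\Omega v^2d\mu .
\end{equation}

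For $\lambda>0$ let
\begin{equation}\label{var}
G_\lambda[f]=(f,(L+\lambda)^{-1}f)=\max_{u\in H_0^1(\Omega)}\big\{2(f,u)-\|\nabla u\|_2^2-\lambda\|u\|_2^2\big\}.
\end{equation}
If $s=m+\sigma$ with $m\ge0$ an integer and $0<\sigma<1$, the spectral theorem gives, for $f\in C_0^\infty(\Omega)$,
\begin{equation}\label{res}
Q_s[f]=\frac{\sin\pi\sigma}\pi\int_0^\infty\lambda^{\sigma-1}\Big(\sum_{i=0}^m(-\lambda)^{m-i}Q_i[f]+(-\lambda)^{m+1}G_\lambda[f]\Big)d\lambda .
\end{equation}
Indeed, the bracket equals $(f,L^{m+1}(L+\lambda)^{-1}f)$. It lies between $0$ and $\min(Q_m[f],Q_{m+1}[f]/\lambda)$, and $Q_i[f]=\|D^if\|_2^2$ does not depend on $\Omega$. Dominated convergence therefore yields:

\begin{lemma}\label{cont}
Let $f\in C_0^\infty(\R^n)$ be supported in each of the open sets $\Omega,\Omega_1,\Omega_2,\dots$. If $G_\lambda^{\Omega_j}[f]\to G_\lambda^\Omega[f]$ for all $\lambda>0$, then $Q_s^{\Omega_j}[f]\to Q_s^\Omega[f]$ for all $s>0$.
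\end{lemma}

\begin{proof}[Proof of Theorem \ref{th1} part (ii)]
Take a point of $\Omega$ and a nearest boundary point. We may assume that these are $Re_n$ and $0$. Let $\Omega_r=r^{-1}\Omega$, with distance function $\delta_r(x)=d(rx)/r$. Along a sequence $r\to0$ the functions $\delta_r$ converge locally uniformly to some $\delta$.

Since $B(Re_n,R)\subset\Omega$, we have $\delta\ge x_n$, with equality on the positive $x_n$-axis. Also $\delta$ is superharmonic in $\R^n_+$. By the strong minimum principle, $\delta=x_n$ in $\R^n_+$.

Fix $f\in C_0^\infty(\R^n_+)$ and $\lambda>0$. Let $u_r$ be the maximizer in \eqref{var} for $\Omega_r$, extended by zero. These functions are bounded in $H^1(\R^n)$, and any weak limit $u$ solves $-\Delta u+\lambda u=f$ in $\R^n_+$. By \eqref{hardy} in $\Omega_r$ and Fatou's lemma, $u/x_n\in L^2(\R^n_+)$. Hence the restriction of $u$ belongs to $H_0^1(\R^n_+)$, and
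\[
G_\lambda^{\Omega_r}[f]=(f,u_r)\longrightarrow G_\lambda^{\R^n_+}[f].
\]
As $H_s(\Omega_r)=H_s(\Omega)$, Lemma \ref{cont} gives $H_s(\Omega)\le H_s(\R^n_+)$. In subsection \ref{half} we check that $H_s(\R^n_+)\le d_s$.
\end{proof}

The next lemma uses $(n-1)$-plurisubharmonic exhaustion functions, in the spirit of Harvey and Lawson \cite{HL}.

\begin{lemma}\label{exh}
A weakly mean convex open set $\Omega$ is an increasing union of smooth bounded open sets $\Omega_j$ whose boundaries have positive mean curvature.
\end{lemma}

\begin{proof}
The function $|x|^2-d^2$ is convex. Hence $K=-D^2d$ is a matrix valued Radon measure in $\Omega$, and
\[
B:=K+d^{-1}(\mathrm{Id}-\nabla d\otimes\nabla d)\ge0 .
\]
In particular the singular part of $K$ is nonnegative. Let $K_a,B_a$ be the densities of the absolutely continuous parts.

The function $d$ is affine on the segment from $x$ to a nearest boundary point. By Alexandrov's theorem, $B_a(\nabla d,\nabla d)=0$ a.e., and so $B_a\nabla d=0$. Let $e$ be a fixed unit vector and $\theta=1-(e\cdot\nabla d)^2$. Since $\tr K_a\ge0$,
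\[
K_a(e,e)\le B_a(e,e)\le\theta\tr B_a\le\tr K_a+(n-1)\theta/d .
\]
Thus, as measures,
\[
(\Delta-\partial_e^2)\,d^{-n}=n\,d^{-n-1}\big(\tr K-K(e,e)+(n+1)\theta/d\big)\ge0 .
\]
So $u=d^{-n}+|x|^2$ has compact sublevel sets in $\Omega$ and satisfies $(\Delta-\partial_e^2)u\ge2$ for every $e$. Mollification preserves this inequality.

Choose a mollification $u_j$ with $|u_j-u|<\frac14$ on $\{u\le j+1\}$, and a regular value $b_j\in(j-\frac14,j+\frac14)$ of $u_j$. The set $\Omega_j=\{u<j+1,\ u_j<b_j\}$ lies between $\{u\le j-\frac12\}$ and $\{u<j+\frac12\}$. The sum of the principal curvatures of its boundary is $(\Delta u_j-D^2u_j(e,e))/|\nabla u_j|>0$, where $e$ is the unit normal.
\end{proof}

The distance functions of the $\Omega_j$ converge to $d$ locally uniformly, and $G_\lambda^{\Omega_j}[f]\to G^\Omega_\lambda[f]$ by \eqref{var}. All remaining statements of Section 1 have constants independent of the set, so by Lemma \ref{cont} they pass from $\Omega_j$ to $\Omega$.

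\medskip
\emph{In Sections \ref{sec3}--\ref{sec6} we therefore assume that $\Omega$ is smooth, bounded and mean convex.}
\medskip

Two standard facts are then available. The first is the Miranda--Talenti inequality \cite[Theorem 3.1.1.1]{G}:
\begin{equation}\label{mt}
\|D^2\psi\|_2\le\|\Delta\psi\|_2,\qquad\psi\in H^2(\Omega)\cap H_0^1(\Omega).
\end{equation}
The difference of the squares of the two sides is $\int_{\partial\Omega}(\sum\kappa_i)|\nabla\psi|^2$, where the $\kappa_i$ are the principal curvatures.

The second is the existence of normal coordinates, see e.g.\ \cite{LLL}. Outside a closed null set, $d$ is smooth and each point is uniquely $z+tN(z)$. Here $z\in\partial\Omega$, $N$ is the inner normal, and $0<t=d<\ell(z)$. We have $dx=J\,dt\,dz$ with $J=\prod(1-t\kappa_i)$. The matrix $X=-d\,D^2d$ annihilates $\nabla d$, and its other eigenvalues are $\xi_i=t\kappa_i/(1-t\kappa_i)>-1$. Put
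\[
h=\tr X=-tJ_t/J .
\]
From $\sum\xi_i/(1+\xi_i)=t\sum\kappa_i\ge0$ we get $h\ge\sum\xi_i^2/(1+\xi_i)$. Since $\xi^2/(1+\xi)\ge-1-3\xi$ for $\xi>-1$, it follows that
\begin{equation}\label{curv}
h\ge0,\qquad X\ge-\tfrac13(1+h)\,\mathrm{Id}.
\end{equation}

\section{The Hardy Inequality I}\label{sec3}

Here we prove \eqref{H} for $s\in[2k+1,2k+2]$, $k\ge0$. We keep the remainder terms, which are needed in Section \ref{sec6}. Let
\[
F_s(\nu)=\frac{4^s\,\Gamma^2(\frac{1+\nu+s}2)}{\Gamma^2(\frac{1+\nu-s}2)} .
\]
Then $F_s(\frac12)=d_s$. Also $F_s'(\nu)>0$ for $\nu>s-1$, because $\Gamma'/\Gamma$ is increasing. We start with an upper bound. For $\nu=\frac12$, the profile in its proof is that of \cite[Proposition 2.2]{FMT}.

\begin{lemma}\label{up}
Let $0<\rho<1$ and let $w\ne0$ be Lipschitz with compact support in $\Omega$. Put $M=\int w^2d^{-2}$ and define $\nu>0$ by $\int|\nabla w|^2=\nu^2M$. Then
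\[
Q_\rho[d^{\rho-1}w]\le F_\rho(\nu)M .
\]
\end{lemma}

\begin{proof}
Put $a=1-2\rho$ and $b_\pm=\frac12(1-\rho\pm\nu)$. The equation
\[
(t^a(1+t^2)A')'+\big((1-\rho)^2-\nu^2\big)t^aA=0
\]
has exponents $-2b_\pm$ at infinity. It is solved by
\[
A(t)={}_2F_1(b_-,b_+;1-\rho;-t^2)-\frac{\Gamma(1-\rho)\Gamma^2(b_++\rho)}{\Gamma(1+\rho)\Gamma^2(b_+)}\;t^{2\rho}\,{}_2F_1(b_-+\rho,b_++\rho;1+\rho;-t^2).
\]
For $b'>b$ one has
\[
\lim_{t\to\infty}t^{2b}\,{}_2F_1(b,b';c;-t^2)=\frac{\Gamma(c)\Gamma(b'-b)}{\Gamma(b')\Gamma(c-b)} .
\]
So the coefficient of $t^{-2b_-}$ in $A$ vanishes, and $|A|+t|A'|=O(t^{-2b_+})$ at infinity. Moreover $A(0)=1$ and $-t^aA'\to c_\rho F_\rho(\nu)$ as $t\to0$.

The integrals $I_0=\int_0^\infty t^aA^2$ and $I_1=\int_0^\infty t^a(1+t^2)A'^2$ are thus finite, and integration by parts gives
\[
I_1-(1-\rho)^2I_0=c_\rho F_\rho(\nu)-\nu^2I_0,\qquad\int_0^\infty t^{1+a}AA'\,dt=-(1-\rho)I_0 .
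\]
Let $g=d^{\rho-1}w$ and use $U=g(x)A(y/d(x))$ in \eqref{ext}. The substitution $y=td$ yields
\begin{align*}
c_\rho Q_\rho[g]&\le\int_\Omega d^{2-2\rho}\Big(I_0|\nabla g|^2+2(1-\rho)I_0\frac{g\,\nabla g\cdot\nabla d}{d}+I_1\frac{g^2}{d^2}\Big)dx\\
&=I_0\int_\Omega|\nabla w|^2dx+\big(I_1-(1-\rho)^2I_0\big)M=c_\rho F_\rho(\nu)M .\qedhere
\end{align*}
\end{proof}

Duality turns this into a lower bound at the order $2-\rho$. The argument is a fractional version of the classical passage from Hardy to Rellich inequalities \cite{DH}.

\begin{prop}\label{p1}
Let $s=1+\sigma$, $0<\sigma<\frac12$, and $0\ne f\in C_0^\infty(\Omega)$. Put
\[
v=d^{1/2-s}f,\quad M=\int_\Omega\frac{f^2}{d^{2s}}\,dx,\quad\nu=\Big(\frac14+\frac{\E[v]}M\Big)^{1/2},\quad\tau=\frac{\nu^2-\sigma^2}{F_{1-\sigma}(\nu)} .
\]
Then
\begin{equation}\label{r1}
\D_s[f]\ge Q_s\big[f-\tau L^{-\sigma}(d^{-2\sigma}f)\big]+\big(F_s(\nu)-F_s(\tfrac12)\big)M\ge0 .
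\end{equation}
\end{prop}

\begin{proof}
Let $w=d^{-\sigma}f$ and $g=d^{-2\sigma}f$. By \eqref{wh} with $\gamma=0$ we have $\int|\nabla w|^2=\nu^2M$. Hence $Q_{1-\sigma}[g]\le F_{1-\sigma}(\nu)M$ by Lemma \ref{up}. Also
\[
(Lf,g)=\int_\Omega\nabla(d^\sigma w)\cdot\nabla(d^{-\sigma}w)\,dx=(\nu^2-\sigma^2)M .
\]
Therefore
\[
Q_s[f-\tau L^{-\sigma}g]=Q_s[f]-2\tau(Lf,g)+\tau^2Q_{1-\sigma}[g]\le Q_s[f]-\frac{(\nu^2-\sigma^2)^2}{F_{1-\sigma}(\nu)}M .
\]
It remains to note that $F_{1+\sigma}(\nu)F_{1-\sigma}(\nu)=(\nu^2-\sigma^2)^2$.
\end{proof}

For $s=1+\sigma$ with $\frac12<\sigma<1$ we apply a ground state substitution to the gradient of the extension. That gradient does not vanish on the lateral boundary, so the ground state must satisfy a Neumann condition.

Let $a=1-2\sigma$ and let
\[
\phi(t,y)=C\int_\R\frac{y^{2\sigma}|z|^{\sigma-1/2}}{((t-z)^2+y^2)^{\sigma+1/2}}\,dz
\]
be the Caffarelli--Silvestre extension of $|t|^{\sigma-1/2}$. It is positive, homogeneous of degree $\sigma-\frac12$, even in $t$, and nondecreasing in $|t|$. It satisfies $\operatorname{div}(y^a\nabla\phi)=0$ and $y|\phi_y|\le C\phi$. The standard formula for the fractional Laplacian of a power gives, locally uniformly in $t>0$,
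\begin{equation}\label{neu}
-\lim_{y\to0}\frac{y^a\phi_y}{\phi}=\frac{c_\sigma e_\sigma}{t^{2\sigma}},\qquad
e_\sigma=\frac{4^\sigma\Gamma^2(\frac{1+2\sigma}4)}{\Gamma^2(\frac{1-2\sigma}4)}=\frac{d_{1+\sigma}}{(\sigma+\frac12)^2}>0 .
\end{equation}
In the cylinder, $\phi$ stands for $\phi(d(x),y)$.

\begin{prop}\label{p2}
Let $s=1+\sigma$, $\frac12<\sigma<1$, $f\in C_0^\infty(\Omega)$ and $v=d^{1/2-s}f$. Let $U$ be the minimizer in \eqref{ext} for $Q_\sigma[f]$. Then
\begin{equation}\label{r2}
\D_s[f]\ge\frac1{c_\sigma}\sum_{i=1}^n\int_0^\infty\!\!\int_\Omega y^a\phi^2\Big|\nabla\frac{\partial_iU}{\phi}\Big|^2dxdy+e_\sigma\E[v].
\end{equation}
\end{prop}

\begin{proof}
The minimizing extension of $L^{1/2}f$ is $L^{1/2}U$. Hence, by \eqref{mt},
\begin{equation}\label{grad}
c_\sigma Q_s[f]=\int_0^\infty y^a\big(\|\Delta_xU\|_2^2+\|\nabla_xU_y\|_2^2\big)dy\ge\sum_i\int_0^\infty\!\!\int_\Omega y^a|\nabla\partial_iU|^2dxdy .
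\end{equation}
Let $W=\partial_iU$, $g=\partial_if$, $k=\phi_t/\phi$ and $l=y^a\phi_y/\phi$. The equation for $\phi$ and $|\nabla d|=1$ give, almost everywhere,
\[
y^a|\nabla W|^2=y^a\phi^2|\nabla(W/\phi)|^2+y^a\nabla d\cdot\nabla_x(kW^2)+\partial_y(lW^2).
\]
Integrate over $\Omega\times(\varepsilon,R)$. For fixed $y>0$ the function $kW^2$ is nonnegative, and it lies in $W_0^{1,1}(\Omega)$ because $\phi_t(0,y)=0$. As $\mu\ge0$, the second term has a nonnegative integral.

Since $|l|\le Cy^{-2\sigma}$ and $\|W(\cdot,y)\|_2$ is bounded, the boundary term at $y=R$ tends to zero. At $y=\varepsilon$ we have
\[
\varepsilon^{-2\sigma}\|W(\cdot,\varepsilon)-g\|_2^2\le C\int_0^\varepsilon\!\!\int_\Omega y^aW_y^2\,dxdy\longrightarrow0 .
\]
Write $W=g+(W-g)$ and use \eqref{neu} on the support of $g$. This gives
\[
-\int_\Omega(lW^2)(x,\varepsilon)\,dx\longrightarrow c_\sigma e_\sigma\int_\Omega\frac{g^2}{d^{2\sigma}}\,dx .
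\]
Now sum over $i$, insert the result in \eqref{grad}, and apply \eqref{wh} to $f$ with $\gamma=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For integer orders both sides are equal, by Plancherel's theorem. For the other orders, \eqref{res} then gives
\[
Q_s[\Delta f]-Q_s[D^2f]=-\frac{\sin\pi s}\pi\int_0^\infty\lambda^s\big(G_\lambda[\Delta f]-G_\lambda[D^2f]\big)d\lambda .
\]
We show that the integrand is nonnegative. Let $\Phi_{ij}=(L+\lambda)^{-1}\partial_{ij}f$ and define $u\in H_0^1(\Omega)$ by
\[
\int_\Omega\nabla u\cdot\nabla\psi\,dx=\sum_{i,j}\int_\Omega\partial_j\Phi_{ij}\,\partial_i\psi\,dx,\qquad\psi\in H_0^1(\Omega).
\]
Vector fields $V$ in $H_0^1$ satisfy $\|\operatorname{div}V\|_2\le\|\nabla V\|_2$. So the choice $\psi=u$ gives $\|\nabla u\|_2\le\|\nabla\Phi\|_2$.

For $\psi\in H^2\cap H_0^1$, integration by parts on both sides gives
\[
(u,\Delta\psi)=(\Phi,D^2\psi).
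\]
Choosing $\psi$ with $\Delta\psi=u$ and using \eqref{mt}, we find $\|u\|_2\le\|\Phi\|_2$. Choosing $\psi=f$ and using \eqref{var}, we conclude that
\begin{align*}
G_\lambda[D^2f]&=2(D^2f,\Phi)-\|\nabla\Phi\|_2^2-\lambda\|\Phi\|_2^2\\
&\le2(\Delta f,u)-\|\nabla u\|_2^2-\lambda\|u\|_2^2\le G_\lambda[\Delta f].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} part (i) when $\sin\pi s\le0$]
The case $s=1$ is \eqref{hardy}. Since $Q_2[f]=Q_1[\nabla f]$ and $d_2=\frac94d_1$, identity \eqref{wh} gives
\begin{equation}\label{two}
\D_2[f]\ge\D_1[\nabla f]\ge0 .
\end{equation}
Propositions \ref{p1} and \ref{p2} and the equality $d_{3/2}=0$ cover the rest of $[1,2]$.

Next, $Q_{s+2}[f]=Q_s[\Delta f]$ and $d_{s+2}=(s+\frac12)^2(s+\frac32)^2d_s$. So Theorem \ref{th2} and two applications of \eqref{wh} yield
\begin{equation}\label{step}
\D_{s+2}[f]\ge\D_s[D^2f]\qquad\text{if }\sin\pi s\le0 .
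\end{equation}
The result follows by induction.
\end{proof}

The lower bound in \eqref{rest} follows as well. If $2k<s<2k+1$ with $k\ge1$, then \eqref{mn} at the orders $s$ and $s-1$ gives $Q_s[f]\ge Q_{s-1}[\nabla f]$. By \eqref{H} and \eqref{wh}, this is at least $(s-\frac12)^2d_{s-1}\int f^2d^{-2s}$.

\section{The Hardy Inequality II}\label{sec4}

We turn to $2<s\le\frac52$. Theorem \ref{th3} is contained in the following statement.

\begin{prop}\label{rel}
Let $0\le\alpha\le\frac12$, $\beta=\alpha+\frac32$ and $q=\beta(\beta-1)$. For $f\in C_0^\infty(\Omega)$ put
\[
v=d^{-\beta}f,\qquad Y=d^{2-\beta}\Delta f-qv,\qquad
\mathcal N=\int_\Omega\frac{(\Delta f)^2}{d^{2\alpha}}\,dx-q^2\int_\Omega\frac{f^2}{d^{2\alpha+4}}\,dx .
\]
Then $\E[v]\le17\,\mathcal N$ and $\int_\Omega Y^2d^{-1}dx\le69\,\mathcal N$.
\end{prop}

\begin{proof}
We use normal coordinates and write $\av F=\int_\Omega F\,d^{-1}dx$ and $F'=t\,\partial_tF$. For the functions $F$ differentiated below, which are smooth on each ray and vanish near $t=0$,
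\[
\av{F'}=\av{hF}+\int_{\partial\Omega}(FJ)\big|_{t=\ell(z)}\,dz .
\]
Consequently
\begin{equation}\label{pos}
F\ge0\quad\Longrightarrow\quad\av{F'}\ge\av{hF}\ge0 .
\end{equation}
If $F$ is Lipschitz in $\Omega$ with compact support, then $\av{F'}=\int F\,d\mu$.

Decompose $d\,\nabla v=P\nabla d+Z$ with $Z\perp\nabla d$. Then $P=v'$ and
\[
\nabla f=d^{\beta-1}\big((\beta v+P)\nabla d+Z\big),\qquad\E[v]=\av{P^2+|Z|^2+\tfrac12(v^2)'} .
\]
We derive two lower bounds for $\mathcal N$ and add them.

\emph{First bound.} Let $\omega=d^{-2\alpha}$, whose Hessian is a measure. Integration by parts gives
\[
\int\omega(\Delta f)^2=\int\omega|D^2f|^2+\int\big(D^2\omega(\nabla f,\nabla f)-|\nabla f|^2\Delta\omega\big).
\]
In $D^2\omega(\nabla f,\nabla f)$ we drop the singular part, which is nonnegative by the proof of Lemma \ref{exh}. We also use $|D^2f|^2\ge f_{tt}^2+2|\partial_t(t^{\beta-1}Z)|^2$. With $b=2\beta-1$ this gives
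\begin{align*}
\mathcal N\ge\Big\langle&(P'+bP+qv)^2-q^2v^2+2|Z'+(\beta-1)Z|^2-2\alpha(2\alpha+1)|Z|^2\\
&+2\alpha X(Z,Z)-2\alpha\big((\beta v+P)^2+|Z|^2\big)'\Big\rangle .
\end{align*}
Expand the squares, using
\[
(P'+bP+qv)^2-q^2v^2=P'^2+(b^2-2q)P^2+(bP^2+2qvP+bqv^2)' .
\]
After discarding the nonnegative terms $P'^2$ and $(2\alpha+1)(\frac12-\alpha)|Z|^2$, we obtain
\begin{equation}\label{b1}
\mathcal N\ge\av{(b^2-2q)P^2+2|Z'|^2+2\alpha X(Z,Z)+\big(2P^2+2\beta(2-\beta)vP+\beta v^2+|Z|^2\big)'} .
\end{equation}

\emph{Second bound.} Integration by parts and \eqref{wh} with $\gamma=0$ give
\begin{equation}\label{ff}
-\int_\Omega d^{1-2\beta}f\Delta f\,dx=\E[v]-q\av{v^2},\qquad\text{hence}\qquad\av{Y^2}=\mathcal N+2q\,\E[v].
\end{equation}
Apply the Rellich identity
\[
\int\Delta f\;V\cdot\nabla f=\int\Big(\frac12|\nabla f|^2\operatorname{div}V-DV(\nabla f,\nabla f)\Big)
\]
to the field $V=d^{2-2\beta}\nabla d$, which is locally of bounded variation. Dropping the nonnegative singular part of $-DV(\nabla f,\nabla f)$, we get
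\[
\int_\Omega d^{2-2\beta}f_t\,\Delta f\,dx\ge\av{(\beta-1)\big((\beta v+P)^2-|Z|^2\big)+X(Z,Z)-\tfrac12\big((\beta v+P)^2+|Z|^2\big)'} .
\]
On the other hand,
\[
\av{YP}=\int_\Omega d^{2-2\beta}f_t\,\Delta f\,dx-\beta\int_\Omega d^{1-2\beta}f\Delta f\,dx-\frac q2\av{(v^2)'} .
\]
By \eqref{ff} the terms in $v^2$ and $(v^2)'$ cancel, and
\begin{equation}\label{b2}
\av{YP}\ge\av{bP^2+|Z|^2+X(Z,Z)-\tfrac12\big(P^2+2\beta vP+|Z|^2\big)'} .
\end{equation}
This bounds $\mathcal N$ from below, because \eqref{ff} and $Y^2/16\ge YP-4P^2$ give
\begin{equation}\label{b3}
\tfrac1{16}\mathcal N\ge\av{YP}-4\av{P^2}-\tfrac q8\E[v].
\end{equation}

\emph{Conclusion.} Add \eqref{b1} and \eqref{b3}, and use \eqref{b2} and $b^2-2q+b=2\beta^2$:
\begin{align*}
\tfrac{17}{16}\mathcal N\ge{}&\av{\big(2\beta^2-4-\tfrac q8\big)P^2}+\av{\big(\tfrac32P^2-2\alpha\beta vP+(\beta-\tfrac q{16})v^2\big)'}\\
&+\av{(1-\tfrac q8)|Z|^2+2|Z'|^2+\tfrac12(|Z|^2)'+(2\alpha+1)X(Z,Z)} .
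\end{align*}
Here $\frac32\le\beta\le2$, $q\le2$ and $\alpha\beta\le1$. So the first term is at least $\frac14\av{P^2}$. The quadratic form in the second term is at least $\frac38v^2$, and by \eqref{pos} that term is at least $\frac38\av{(v^2)'}$.

In the third term we use
\[
2|Z'|^2\ge\tfrac16(|Z|^2)'-\tfrac1{72}|Z|^2,\qquad(2\alpha+1)X(Z,Z)\ge-\tfrac23(1+h)|Z|^2,
\]
the latter by \eqref{curv}. By \eqref{pos}, the third term is then at least $(\frac34-\frac1{72}-\frac23)\av{|Z|^2}=\frac5{72}\av{|Z|^2}$.

Altogether $\frac{17}{16}\mathcal N\ge\frac1{16}\E[v]$. The bound for $\av{Y^2}$ now follows from \eqref{ff}.
\end{proof}

We also need the Hardy inequality at orders below $\frac12$.

\begin{lemma}\label{low}
If $0<\sigma\le\frac12$, then $\D_\sigma[g]\ge0$ for all $g\in H_0^1(\Omega)$.
\end{lemma}

\begin{proof}
By density we may take $g\in C_0^\infty(\Omega)$. The case $\sigma=\frac12$ is in \cite[Theorem 1.3]{FMT}. For $\sigma<\frac12$, the same inequality on an interval is proved in subsection \ref{interval}.

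Let $U$ be the minimizer in \eqref{ext}. Fix $z\in\partial\Omega$ and $0<r\le\ell(z)$. Reflect $U(z+tN(z),y)$ evenly about $t=r$, and apply \eqref{ext} and the inequality on $(0,2r)$. This gives
\[
\int_0^r\Big(\int_0^\infty y^{1-2\sigma}(U_t^2+U_y^2)\,dy-c_\sigma d_\sigma\frac{g^2}{t^{2\sigma}}\Big)dt\ge0 .
\]
By \eqref{curv}, $J$ is nonincreasing in $t$, so it is a superposition of indicator functions of such intervals $(0,r)$. The inequality therefore holds on $(0,\ell(z))$ with the weight $J$. Integration in $z$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} part (i) when $2<s\le\frac52$]
Take $\alpha=\sigma=s-2$ in Proposition \ref{rel}. Since $d_s=q^2d_\sigma$,
\begin{equation}\label{r3}
\D_s[f]=\D_\sigma[\Delta f]+d_\sigma\,\mathcal N,
\end{equation}
and both terms are nonnegative.
\end{proof}

\section{Some Weighted Sobolev Inequalities}\label{sec5}

The remainders \eqref{r1}, \eqref{r2} and \eqref{r3} all involve the first order energy $\E[v]$. Our first lemma estimates this energy from below. The proof modifies the $L^1$ method of \cite{M,FMaT} by a truncation, which makes the constant independent of $\Omega$.

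\begin{lemma}\label{sob}
Let $n\ge3$ and $2<r\le\frac{2n}{n-2}$. For Lipschitz $v$ with compact support in $\Omega$,
\[
\Big(\int_\Omega|v|^r\,d^{\frac{r(n-1)}2-n}dx\Big)^{2/r}\le C(n,r)\,\E[v].
\]
\end{lemma}

\begin{proof}
We may assume $v\ge0$. Put $z=d^{(n-1)/2}v$, $G=d^{(n+1)/2}|\nabla v|$ and $dm=d^{-n}dx$. Then $\int G^2dm\le\E:=\E[v]$. We normalize so that $\int z^rdm=1$, and must show $\E\ge c$.

Let $R\ge1$, $\gamma=1+\frac r2\in(2,r)$ and $\Phi(z)=\min(z^\gamma,R^{\gamma-2}z^2)$. Testing $\mu=-\Delta d$ with $d^{1-n}\Phi(z)$ gives
\[
(n-1)\int\big(\tfrac12z\Phi'(z)-\Phi(z)\big)dm\le R^{\gamma-2}\int v^2d\mu+\int\Phi'(z)\,G\,dm .
\]
We have $\frac12z\Phi'-\Phi=(\frac\gamma2-1)z^\gamma1_{\{z<R\}}$ and $\Phi'\le\gamma z^{r/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\int_{\{z<R\}}z^rdm\le C_R\big(\E+\E^{1/2}\big).
\end{equation}

Next let $\zeta=(z-R/2)_+$. The Sobolev inequality for $d^{1-n/2}\zeta$ and H\"older's inequality give
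\[
\Big(\int\zeta^rdm\Big)^{2/r}\le C\int(d^2|\nabla\zeta|^2+\zeta^2)\,dm\le C\E+C\int_{\{z>R/2\}}z^2dm\le C(\E+R^{2-r}),
\]
with $C$ independent of $R$. Since $z\le2\zeta$ on $\{z\ge R\}$, this and \eqref{small} yield
\[
1\le C_R\big(\E+\E^{1/2}\big)+C(\E+R^{2-r})^{r/2}.
\]
Fixing $R=R(n,r)$ large, we obtain $\E\ge c$.
\end{proof}

Let $\{I\}$ be a Whitney decomposition of $\Omega$ into cubes with sides $\ell_I$. The dilated cubes $I^*=\frac98I$ have bounded overlap, and $d$ is comparable to $\ell_I$ on $I^*$. For $0<\sigma<1$ and $p=\frac{2n}{n-2\sigma}$ put
\[
a_I=\Big(\int_{I^*}\frac{|g|^2}{d^{2\sigma}}\,dx\Big)^{1/2},\qquad[g]_\sigma=\Big(\sum_Ia_I^p\Big)^{1/p}.
\]
By reflection, cutoff and scaling, the trace Sobolev inequality has the local form
\begin{equation}\label{loc}
\|V(\cdot,0)\|^2_{L^p(I)}\le C\int_0^{\ell_I}\!\!\int_Iy^{1-2\sigma}|\nabla V|^2dxdy+C\ell_I^{-2\sigma}\int_IV^2(x,0)\,dx .
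\end{equation}

\begin{lemma}\label{ims}
If $0<\sigma\le\frac12$ and $g\in C_0^\infty(\Omega)$, then $\|g\|_p^2\le C\big(\D_\sigma[g]+[g]_\sigma^2\big)$.
\end{lemma}

\begin{proof}
Let $\mathcal Mg$ be the Hardy--Littlewood maximal function and $m_I=\|\mathcal Mg\|_{L^p(I^*)}$. Then $a_I\le Cm_I$ and $\sum m_I^p\le C\|g\|_p^p$.

Choose cutoffs $0\le\eta_I\le1$, supported in $I^*$ and equal to $1$ on $I$, with $|\nabla\eta_I|\le C/\ell_I$. For a finite family $\cG$ of cubes put
\[
\Theta=\frac\pi2\max_{I\in\cG}\eta_I,\qquad g_1=g\sin\Theta,\qquad g_2=g\cos\Theta .
\]
By subordination, $Q_\sigma$ is the sum of a potential term and a jump form. The jump kernel satisfies $0\le j(x,z)\le C|x-z|^{-n-2\sigma}$, because the Dirichlet heat kernel is bounded by the free one. The usual localization formula (cf.\ \cite{FLS}) gives
\begin{align*}
Q_\sigma[g_1]+Q_\sigma[g_2]-Q_\sigma[g]&\le C\sum_{I\in\cG}\iint\frac{|g(x)g(z)|\,(\eta_I(x)-\eta_I(z))^2}{|x-z|^{n+2\sigma}}\,dxdz\\
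&\le C\sum_{I\in\cG}\ell_I^{-2\sigma}\int_{I^*}|g|\,\mathcal Mg\,dx\le C\sum_{I\in\cG}a_Im_I .
\end{align*}
By Lemma \ref{low}, $\D_\sigma[g_2]\ge0$. Also $\int g_1^2d^{-2\sigma}\le\sum_{\cG}a_I^2$. Hence $Q_\sigma[g_1]\le\D_\sigma[g]+C\sum_{\cG}a_Im_I$. Applying \eqref{loc} to the minimizing extension of $g_1$ and summing, we get
\[
\sum_{I\in\cG}\|g\|_{L^p(I)}^2\le C_1\Big(\D_\sigma[g]+\sum_{I\in\cG}a_Im_I\Big),
\]
with $C_1$ independent of $\cG$.

Now let $\cG$ be the finite family of cubes with $\|g\|^2_{L^p(I)}>2C_1a_Im_I$. Then the left side is at most $2C_1\D_\sigma[g]$. For the other cubes we use the opposite inequality and the Cauchy--Schwarz inequality. Since $p\ge2$,
\[
\|g\|_p^2\le2C_1\D_\sigma[g]+2C_1\Big(\sum_I(a_Im_I)^{p/2}\Big)^{2/p}\le2C_1\D_\sigma[g]+C[g]_\sigma\|g\|_p .
\]
Young's inequality completes the proof.
\end{proof}

\section{Hardy--Sobolev--Maz'ya Inequalities}\label{sec6}

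\begin{proof}[Proof of Theorem \ref{th1} part (iii)]
Here $n\ge3$. Write $p_s=\frac{2n}{n-2s}$ and $v=d^{1/2-s}f$. By comparison of heat kernels, $L^{-\gamma}$ is dominated by the Riesz potential of order $2\gamma$. So the Hardy--Littlewood--Sobolev inequality holds for it with the constant of $\R^n$. In particular
\begin{equation}\label{S}
\|u\|_{p_s}^2\le C\,Q_s[u].
\end{equation}

\emph{The cases $s=1,\frac32,2$.} For $s=1$ we have $\D_1[f]=\E[v]$, and Lemma \ref{sob} with $r=p_1$ is the claim. For $s=\frac32$ the claim is \eqref{S}. For $s=2$ we use \eqref{two} and $\|f\|_{p_2}\le C\|\nabla f\|_{p_1}$.

\emph{The case $1<s<\frac32$.} We use the notation of Proposition \ref{p1}. If $\nu\ge1$, then $Q_s[f]\ge F_s(1)M$. Hence $\D_s[f]\ge(1-d_s/F_s(1))Q_s[f]$, and \eqref{S} suffices.

If $\frac12\le\nu\le1$, then $\tau\le C$ and $F_s(\nu)-F_s(\frac12)\ge c(\nu^2-\frac14)$. With $g=d^{-2\sigma}f=d^{1/2-\sigma}v$, inequalities \eqref{r1} and \eqref{S} give
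\[
\|f-\tau L^{-\sigma}g\|_{p_s}^2+\E[v]\le C\,\D_s[f].
\]
The exponent $r=p_{1-\sigma}$ lies in $(2,p_1)$. It satisfies $\frac1r=\frac1{p_s}+\frac{2\sigma}n$ and $\frac{r(n-1)}2-n=r(\frac12-\sigma)$. By the Hardy--Littlewood--Sobolev inequality and Lemma \ref{sob},
\[
\|L^{-\sigma}g\|_{p_s}^2\le C\|g\|_r^2\le C\,\E[v].
\]
The triangle inequality now gives \eqref{HSM}.

\emph{The cases $\frac32<s<2$ and $2<s\le\frac52$.} In the first case put $\sigma=s-1$, $g=\nabla f$ and $T=d\,|\nabla v|$. In the second put $\sigma=s-2$, $g=\Delta f$ and $T=|Y|$, with $Y$ as in Proposition \ref{rel} for $\alpha=\sigma$. Let $p=p_\sigma\in(2,p_1)$. In both cases
\begin{equation}\label{gp}
\|g\|_p^2\le C\big(\D_s[f]+[g]_\sigma^2\big).
\end{equation}
In the second case this is Lemma \ref{ims} together with \eqref{r3}. In the first, $\phi$ is comparable to $\ell_I^{\sigma-1/2}$ on $I\times(0,\ell_I)$. So \eqref{loc} with $V=\partial_iU/\phi$ gives
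\[
\|g\|_{L^p(I)}^2\le C\sum_i\int_0^{\ell_I}\!\!\int_Iy^{1-2\sigma}\phi^2\Big|\nabla\frac{\partial_iU}\phi\Big|^2dxdy+Ca_I^2 .
\]
Taking the $\ell^{p/2}$ norm in $I$ and using \eqref{r2}, we obtain \eqref{gp}.

By the definitions, \eqref{r2}, \eqref{r3} and Proposition \ref{rel},
\[
\frac{|g|^2}{d^{2\sigma}}\le C\,\frac{T^2+v^2}d,\qquad\int_\Omega\frac{T^2}d\,dx+\E[v]\le C\,\D_s[f].
\]
H\"older's inequality on $I^*$ then gives
\[
a_I^2\le C\int_{I^*}\frac{T^2}d\,dx+C\Big(\int_{I^*}|v|^p\,d^{\frac{p(n-1)}2-n}dx\Big)^{2/p}.
\]
Hence $[g]_\sigma^2\le C\,\D_s[f]$ by Lemma \ref{sob}. Now \eqref{gp} and the Sobolev inequality $\|f\|_{p_s}\le C\|g\|_p$ give \eqref{HSM}.

\emph{The case $s\ge3$.} By \eqref{step}, induction, and the Sobolev inequality,
\[
\D_s[f]\ge\D_{s-2}[D^2f]\ge c\,\|D^2f\|^2_{p_{s-2}}\ge c\,\|f\|_{p_s}^2 .\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{The Half Space}\label{half}

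We check that $H_s(\R^n_+)\le H_s(\R_+)\le d_s$ for all $s>0$. For the first inequality take $f=\psi(\varepsilon x')g(x_n)$, apply the Fourier transform in $x'$, and let $\varepsilon\to0$.

For the second, let $g\in C_0^\infty(\R_+)$ have unitary sine transform $Sg$, so that $Q_s[g]=\int_0^\infty\eta^{2s}|Sg|^2d\eta$. For $0<\operatorname{Re}z<1$, and by analytic continuation for $\operatorname{Re}z>0$,
\[
\int_0^\infty\eta^{z-1}Sg(\eta)\,d\eta=\sqrt{\tfrac2\pi}\;\Gamma(z)\sin\tfrac{\pi z}2\int_0^\infty x^{-z}g(x)\,dx .
\]
We use Plancherel's theorem for the Mellin transform on the line $z=s+\frac12+i\tau$. It shows that the Hardy quotient of $g(x)=x^{s-1/2}\chi(\varepsilon\log x)$, with $0\ne\chi\in C_0^\infty(\R)$, is the average of
\[
\frac1\pi\,\big|\Gamma(s+\tfrac12+i\tau)\big|^2(\cosh\pi\tau+\sin\pi s)
\]
with weight $|\hat\chi(\tau/\varepsilon)|^2$. This function is continuous, has polynomial growth, and equals $d_s$ at $\tau=0$. So the quotient tends to $d_s$ as $\varepsilon\to0$.

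\subsection{The Interval}\label{interval}

Let $0<\sigma<\frac12$, $\delta(\theta)=\min(\theta,\pi-\theta)$ and $g\in C_0^\infty(0,\pi)$. Denote the orthonormal sine coefficients of $g$ by $g_k$. We prove
\begin{equation}\label{int}
\sum_{k\ge1}k^{2\sigma}g_k^2\ge d_\sigma\int_0^\pi\frac{g^2}{\delta^{2\sigma}}\,d\theta .
\end{equation}
By scaling and density, the inequality then holds in $H_0^1$ of any bounded interval.

We use two results of \cite{FMT}. First, $H_\sigma(\R^n_+)=d_\sigma$ by \cite[Theorem 1.2]{FMT}, so $H_\sigma(\R_+)=d_\sigma$ by subsection \ref{half}. Extend $g$ oddly and apply this to
\[
x\mapsto\Big(\frac2{1+x^2}\Big)^{1/2-\sigma}g(2\arctan x).
\]
The conformal covariance of the fractional Laplacian \cite{Be} gives
\begin{equation}\label{i1}
\sum_{k\ge1}\frac{\Gamma(k+\frac12+\sigma)}{\Gamma(k+\frac12-\sigma)}\,g_k^2\ge d_\sigma\int_0^\pi\frac{g^2}{\sin^{2\sigma}\theta}\,d\theta\ge d_\sigma\int_0^\pi\frac{g^2}{\delta^{2\sigma}}\Big(1+\frac{\sigma\delta^2}3\Big)d\theta,
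\end{equation}
where we used $\log(\delta/\sin\delta)\ge\delta^2/6$. A similar transplantation is used in \cite{BBZ} for the restricted operator.

Second, \eqref{int} holds with $1-\sigma$ in place of $\sigma$, by \cite[Theorem 1.3]{FMT} applied to long rectangles. Its dual form is
\begin{equation}\label{i2}
\sum_{k\ge1}k^{2\sigma-2}g_k^2\le\frac1{d_{1-\sigma}}\int_0^\pi g^2\delta^{2-2\sigma}d\theta .
\end{equation}

The digamma function $\Psi$ is concave, and
\[
\Psi(k+\tfrac12)-\log k=\int_0^\infty\Big(\frac1t-\frac1{2\sinh(t/2)}\Big)e^{-kt}dt\le\frac1{24k^2}.
\]
Hence
\[
\frac{\Gamma(k+\frac12+\sigma)}{\Gamma(k+\frac12-\sigma)}\le e^{2\sigma\Psi(k+1/2)}\le k^{2\sigma}e^{\sigma/(12k^2)}\le k^{2\sigma}+\frac{\sigma(1+\sigma)}{12}k^{2\sigma-2}.
\]
In view of \eqref{i1} and \eqref{i2}, it is enough to check that $4d_\sigma d_{1-\sigma}\ge1+\sigma$.

With $u=\frac\pi4(1-2\sigma)$, formula \eqref{ds} gives $4d_\sigma d_{1-\sigma}=(\frac4\pi u\cot u)^2$. The function $\frac4\pi u\cot u$ is concave in $\sigma\in[0,\frac12]$, with endpoint values $1$ and $\frac4\pi>\frac54$. It is therefore at least $1+\frac\sigma2$, and \eqref{int} follows.

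\end{document}
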